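\documentclass[12pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{propos}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{obs}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Th}{Th}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\band}[1]{\mathfrak b(#1)}
\newcommand{\LG}{\mathcal L_G}
\newcommand{\LP}{\mathcal L_G^{+}}
\newcommand{\U}{\mathcal U}
\newcommand{\FF}{\mathbb F}
\newcommand{\tfree}{T_G^{\mathrm{free}}}
\newcommand{\tam}{T_G^{\mathrm{am}}}

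\begin{document}

\title{Amenable actions of exact groups on $L_p$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scielzo showed that the actions of a countable amenable group on $L_p$ lattices have a stable model companion with quantifier elimination. We prove the same for the amenable actions of any countable exact group, and we show that this conclusion characterises exactness. We also remove the freeness hypothesis. For an arbitrary countable group, the hyperfinite actions are classified up to elementary equivalence by a closed set of subgroups, and we determine which of their theories eliminate quantifiers once the fixed bands are named. In particular, we list all complete theories of actions of an amenable group, and all of them are stable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $1\le p<\infty$ and a countable group $G$. By a \emph{$G$-$L_p$ lattice} we mean a non-zero atomless $L_p$ lattice on which $G$ acts by isometric lattice automorphisms. These structures are the models of a continuous theory $T_G$ in a language $\LG$. A separable one is induced by a non-singular action of $G$ on a standard measure space. We call it \emph{free}, \emph{hyperfinite} or \emph{amenable} if that action is essentially free, has a hyperfinite orbit relation, or is amenable in the sense of Zimmer, respectively. A general one has one of these properties if all its separable elementary substructures do. The free ones are the models of a theory $\tfree$. Extending the case $G=\mathbb Z$ treated in \cite{Sci23}, Scielzo obtained the following.

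\begin{theo}[{\cite[Section~4]{Sci24}}]\label{scielzo}
If $G$ is amenable, then $\tfree$ is the model companion of $T_G$. It is complete and stable, and it eliminates quantifiers.
\end{theo}

Non-amenable groups have many amenable actions. Examples are the actions on Poisson boundaries, the action of a hyperbolic group on its Gromov boundary, and the action of $\mathrm{SL}_n(\mathbb Z)$ on the full flag manifold. The simplest example gives the \emph{regular lattice} $R=L_p(G\times[0,1])$, where $G$ translates the first coordinate. Let $\tam$ be the common theory of the amenable $G$-$L_p$ lattices.

Our first aim is to move the amenability hypothesis in Theorem~\ref{scielzo} from the group to the action, and to find all groups for which this can be done.

\begin{theo}\label{main}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is exact.
\item The amenable $G$-$L_p$ lattices form an elementary class.
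\item $\tam$ has a model companion with quantifier elimination.
\end{enumerate}
In that case the model companion is $\tam\cup\tfree$, which axiomatises $\Th(R)$, and every amenable $G$-$L_p$ lattice, free or not, has a stable theory.
\end{theo}

For amenable $G$ we have $\tam=T_G$, and Theorem~\ref{scielzo} follows. Exact groups also include all free, hyperbolic and linear groups; see \cite[Chapter~5]{BO}.

Our second aim is to describe the actions that are not free. Let $\Sub(G)\subseteq 2^G$ be the compact space of subgroups of $G$. The \emph{spectrum} $\Sigma(E)$ of $E=L_p(X)$ is the closed support in $\Sub(G)$ of the distribution of the stabilisers $G_x$. Let $P_g$ be the operator of restriction to the set of fixed points of $g$. We will see that $P_g$ is definable, so both notions make sense in every model of $T_G$. We write $\LP$ for $\LG$ expanded by the symbols $P_g$.

\begin{theo}\label{general}
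Let $G$ be any countable group. Two hyperfinite $G$-$L_p$ lattices are elementarily equivalent if and only if they have the same spectrum. Every non-empty, closed, conjugation-invariant $\Sigma\subseteq\Sub(G)$ is such a spectrum, and for the corresponding complete theory $T_\Sigma$ the following are equivalent.
\begin{enumerate}
\item For each finite subset of $G$, the associated Schreier graphs on $G/H$, $H\in\Sigma$, have property A uniformly.
\item Every model of $T_\Sigma$ is hyperfinite.
\item $T_\Sigma$ eliminates quantifiers in $\LP$.
\end{enumerate}
These conditions imply that $T_\Sigma$ is stable.
\end{theo}

\begin{corol}\label{completions}
If $G$ is amenable, then $\Sigma\mapsto T_\Sigma$ is a bijection from the non-empty closed invariant subsets of $\Sub(G)$ onto the completions of $T_G$. Every completion is stable and eliminates quantifiers in $\LP$.
\end{corol}

Theorem~\ref{scielzo} concerns one of these completions. Already for $G=\mathbb Z$ there are continuum many, one for each non-empty closed set of periods in $\{1,2,\dots,\infty\}$.

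For probability measure-preserving actions, Elek \cite{Ele12} proved that hyperfinite actions with the same invariant random subgroup are approximately conjugate, and Giraud \cite{Gir} developed their model theory. Naming the fixed sets and amalgamating by relative products are ideas from that setting. In ours only the support of the stabiliser distribution survives, much as in Voiculescu's theorem on approximate unitary equivalence. Model companions for probability measure-preserving actions exist for free groups \cite{BHI} and for approximately treeable groups \cite{GST}, but such actions are never amenable unless the group is.

The equivalence of the first two conditions in Theorem~\ref{main} has close relatives outside logic. Elek \cite{Ele21b} characterised exactness by uniform hyperfiniteness. Bevilacqua and Bowen \cite[Section~4.4]{BB} showed that limit-amenable measure-preserving actions of exact groups are amenable, and noted that a converse follows from work of Jard\'on-S\'anchez, Mellick, Poulin and Wr\'obel. The new points here are the classification, quantifier elimination and stability, and the necessity of exactness for quantifier elimination.

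In Section~\ref{sec:hyp} we express stabilisers and hyperfiniteness by formulas, and we introduce the towers that replace F\o lner tilings. In Section~\ref{sec:class} we use towers to build isomorphisms between whole bands of ultrapowers. As in \cite{Sci24}, the band of the parameters and its complement are handled separately. In Section~\ref{sec:exact} we bring in exactness. When it fails, we adapt Bartholdi's linear cellular automata \cite{Bar} to produce two tuples that only a quantifier can tell apart.

\section{Hyperfinite actions on $L_p$ lattices}\label{sec:hyp}

We use continuous logic as in \cite{BBHU}. Quantifiers range over the unit ball. Norms of arbitrary lattice-linear expressions are treated as formulas, which they are after rescaling. An \emph{embedding} is an equivariant isometric lattice homomorphism, and $\band e$ is the band generated by $e$.

The letter $K$ always denotes a finite symmetric subset of $G$ containing $1$. We fix an increasing sequence $(K_n)$ of such sets with union $G$. The \emph{$K$-graph} of a $G$-set joins $x$ to $kx$ for every $k\in K$.

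\subsection{Representation and stabilisers}
A \emph{$G$-space} is a standard $\sigma$-finite measure space $(X,\mu)$ with a non-singular Borel action of $G$. With $\omega(g,\cdot)=d(\mu\circ g)/d\mu$, the action on $L_p(X)$ is
\[
(g^{-1}f)(x)=\omega(g,x)^{1/p}f(gx).
\]
Up to isomorphism it depends only on the class of $\mu$. We ignore null sets. Thus $\omega(gh,x)=\omega(g,hx)\omega(h,x)$, and $\omega(g,\cdot)=1$ on $\Fix(g)=\{x:gx=x\}$. In particular, $gf=f$ on $\Fix(g)$ for every $f$.

\begin{fact}\label{rep}
Every non-zero separable $L_p$ lattice with an action of $G$, atomless or not, is isomorphic to $L_p(X)$ for a probability $G$-space $X$.

Let $\iota\colon L_p(X)\to L_p(Y)$ be an embedding. After changing the measure on $Y$ within its class, there are an invariant set $Y_0\subseteq Y$ and an equivariant measure-preserving map $\pi\colon Y_0\to X$ such that $\iota f$ is $f\circ\pi$ on $Y_0$ and zero elsewhere. The fibre measures of $\pi$ satisfy $g_*\nu_x=\nu_{gx}$.
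\end{fact}

This is the usual consequence of Kakutani's theorem and point realisation; compare \cite[Section~3]{Sci24}. In the second part, $Y_0$ is the support of $\iota1$, and one multiplies the measure on it by $(\iota1)^p$. The identity $g^{-1}\iota1=\iota g^{-1}1$ then says that $\pi$ preserves the cocycle $\omega$, which is equivalent to the equivariance of the fibre measures.

\begin{lemma}
For each $g\in G$ there is a function $P_g$, definable in $T_G$, which in every separable model $L_p(X)$ is multiplication by $\chi_{\Fix(g)}$.
\end{lemma}
\begin{proof}
In a separable model we claim that
\[
\norm{P_gf}=\inf_{y_1,y_2,y_3}\Bigl\lVert\,\bigl||f|-\textstyle\sum_i|y_i|\bigr|+\sum_i\bigl(|y_i|\wedge g|y_i|\bigr)\Bigr\rVert .
\]
On $\Fix(g)$ the function inside the norm is at least $|f|$, which gives one inequality. A Borel graph of degree at most $2$ has a Borel $3$-colouring, so $X\setminus\Fix(g)$ splits into sets $X_1,X_2,X_3$ with $gX_i\cap X_i=\emptyset$. Taking $y_i=f\chi_{X_i}$ gives the other inequality. Now
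\[
\norm{P_gf-z}^p=\norm{P_g(f-z)}^p+\norm z^p-\norm{P_gz}^p
\]
is a formula in $(f,z)$. By the L\"owenheim--Skolem theorem it defines a function in every model.
\end{proof}

For a clopen $O\subseteq\Sub(G)$, a Boolean combination of the commuting band projections $P_g$ gives the projection $P_O$ onto the functions supported on $\{x:G_x\in O\}$.

\begin{defin}
The \emph{spectrum} $\Sigma(E)$ of a $G$-$L_p$ lattice $E$ is the set of those $H\in\Sub(G)$ such that $P_O\neq0$ for every clopen $O\ni H$.
\end{defin}

The spectrum is non-empty, closed and invariant under conjugation. It is determined by the sentences $\sup_x\norm{P_Ox}$, and hence by $\Th(E)$. Freeness means that $\Sigma(E)$ is the set $\Sigma_0$ whose only element is the trivial subgroup.

Conversely, let $\Sigma$ be non-empty, closed and invariant, and let $(H_i)$ be a dense sequence in $\Sigma$. Then
\begin{equation}\label{model}
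E_\Sigma=L_p\Bigl(\bigsqcup_i G/H_i\times[0,1]\Bigr),
\end{equation}
with counting measure on $G/H_i$ and the trivial action on $[0,1]$, is hyperfinite and has spectrum $\Sigma$.

\subsection{Formulas for hyperfiniteness}
Recall that an orbit relation is hyperfinite if, off a null set, it is an increasing union of Borel equivalence relations with finite classes. Say that a subset of a $G$-set is \emph{$(K,N)$-bounded} if every component of the $K$-graph induced on it has at most $N$ points.

Let $\mathcal C$ be the finite family of subsets of $G$ that contain $1$, have $N+1$ elements and are connected in the $K$-graph. For $y\ge0$ put
\[
\beta(y)=\bigvee_{C\in\mathcal C}\ \Bigl(\prod_{g\ne h\in C}(\mathrm{id}-P_{h^{-1}g})\Bigr)\bigwedge_{g\in C}g^{-1}y ,
\]
an empty supremum being $0$, and define the formula
\[
\rho_{K,N}(f)=\inf_y\bigl\lVert\,|f|-|y|+\beta(|y|)\bigr\rVert .
\]

\begin{lemma}\label{rho}
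Let $E=L_p(X)$ be a separable $G$-$L_p$ lattice.
\begin{enumerate}
\item $\rho_{K,N}(f)$ is the infimum of $\norm{f\chi_{X\setminus A}}$ over the $(K,N)$-bounded Borel sets $A$.
\item The orbit relation is hyperfinite if and only if $\inf_N\rho_{K,N}(f)=0$ for all $K$ and $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By lifting a spanning tree, we see that $A$ fails to be bounded exactly when there are $x$ and $C\in\mathcal C$ such that $g\mapsto gx$ maps $C$ injectively into $A$. So if $A$ is bounded, then $\beta(|f|\chi_A)=0$, and $\rho_{K,N}(f)\le\norm{f\chi_{X\setminus A}}$.

For the reverse inequality we show that $y-\beta(y)$ has bounded support whenever $y\ge0$. Note that $0\le\beta(y)\le y$. Suppose that $g\mapsto gx$ is injective on $C\in\mathcal C$, and choose $h\in C$ minimising $(h^{-1}y)(x)$. Then $Ch^{-1}\in\mathcal C$, and for $g\in C$ the cocycle identity gives
\[
\bigl((gh^{-1})^{-1}y\bigr)(hx)=\omega(h,x)^{-1/p}(g^{-1}y)(x)\ge y(hx).
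\]
Hence $\beta(y)(hx)=y(hx)$, and $Cx$ is not contained in the support of $y-\beta(y)$.

(2) Suppose that finite relations $\mathcal R_n$ increase to the orbit relation. The set of those $x$ whose $\mathcal R_n$-class contains $Kx$ and has at most $N$ points is $(K,N)$-bounded. It carries almost all of $f$ when first $n$ and then $N$ is large.

Conversely, take $\mu$ to be a probability and $f=1$. By non-singularity there are $(K_n,N_n)$-bounded sets $A_n$ with $\mu\{x:K_nx\not\subseteq A_n\}<2^{-n}$. Let $\mathcal S_n$ be the relation whose classes are the components of $A_n$ and the remaining singletons. By the Borel--Cantelli lemma, the finite relations $\bigcap_{n\ge m}\mathcal S_n$ increase to the orbit relation.
\end{proof}

It follows that the condition in (2) characterises hyperfinite $G$-$L_p$ lattices of any density.

A $G$-space is amenable if and only if its orbit relation is hyperfinite and almost all its stabilisers are amenable, and extensions of amenable $G$-spaces are amenable \cite{AEG,CFW}. The set $\Am(G)$ of amenable subgroups is closed, because non-amenability is witnessed by a finitely generated subgroup. Therefore
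\begin{equation}\label{amenable}
E\text{ is amenable}\iff E\text{ is hyperfinite and }\Sigma(E)\subseteq\Am(G).
\end{equation}

\subsection{Towers}

\begin{defin}
A \emph{$K$-tower} in a $G$-space $X$ consists of a finite non-empty $S\subseteq G$ and a non-null Borel set $W\subseteq X$ such that the sets $sW$, $s\in S$, are pairwise disjoint and $\tau=G_w\cap S^{-1}KS$ does not depend on $w\in W$. Its \emph{pattern} is $(S,\tau)$, and its \emph{interior} is $S^\circ W$, where
\[
S^\circ=\{s\in S:\text{for each }k\in K\text{ there is }t\in S\text{ with }t^{-1}ks\in\tau\}.
\]
A \emph{$K$-castle} is a finite family of $K$-towers $(S_i,W_i)$ with the sets $S_iW_i$ pairwise disjoint.
\end{defin}

We do not ask $S^\circ$ to be a large part of $S$. The interior will only be large as measured by a given function.

\begin{lemma}\label{castle}
Let $L_p(X)$ be hyperfinite, $f\in L_p(X)$ and $\varepsilon>0$. There is a $K$-castle such that the restriction of $f$ to the complement of $\bigcup_iS_i^\circ W_i$ has norm less than $\varepsilon$.
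\end{lemma}
\begin{proof}
Choose a finite Borel subrelation $\mathcal R$ of the orbit relation such that $Z=\{x:Kx\subseteq[x]_{\mathcal R}\}$ satisfies $\norm{f\chi_{X\setminus Z}}<\varepsilon$. For each $w$ in a Borel transversal of $\mathcal R$, take the first finite set $S$, in a fixed enumeration, such that $s\mapsto sw$ is a bijection of $S$ onto $[w]_{\mathcal R}$. Split the transversal according to $S$ and $G_w\cap S^{-1}KS$, and discard the null pieces. We get countably many disjoint towers whose interiors partition $Z$. Keep sufficiently many of them.
\end{proof}

\begin{lemma}\label{copy}
Let $E=L_p(X)$ and $F=L_p(Y,\nu)$ be separable $G$-$L_p$ lattices with $\Sigma(E)\subseteq\Sigma(F)$ and $\nu$ finite. For each $K$-castle $(S_i,W_i)_i$ in $X$ there are $K$-castles $(S_i,W_i')_i$ in $Y$ with the same patterns and with $\nu(\bigcup_iS_iW_i')$ arbitrarily small.
\end{lemma}
\begin{proof}
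Let $(S_i,\tau_i)$ be the patterns. By the hypothesis on the spectra, the set
\[
Y_i=\{y\in Y:G_y\cap S_i^{-1}KS_i=\tau_i\}
\]
is not null. As $1\in K$, the map $s\mapsto sy$ is injective on $S_i$ for $y\in Y_i$. Give $Y$ a Polish topology, with the same Borel sets, for which the action is continuous. Orbits are null, so we may choose points $y_i\in Y_i$ in distinct orbits, with $y_i$ in the support of $\nu|_{Y_i}$. The points $sy_i$, $s\in S_i$, are then all distinct. Let $W_i'$ be the intersection of $Y_i$ with a small enough neighbourhood of $y_i$.
\end{proof}

Suppose that $(S_i,W_i)_i$ in $X$ and $(S_i,W_i')_i$ in $Y$ are $K$-castles with the same patterns, the two spaces being atomless. Choose isometric lattice isomorphisms $\phi_i\colon L_p(W_i)\to L_p(W_i')$. The formula
\[
\Phi(sf)=s\,\phi_i(f)\qquad(s\in S_i,\ f\in L_p(W_i))
\]
defines an isometric lattice isomorphism from the band $B=L_p(\bigcup_iS_iW_i)$ onto the band $B'=L_p(\bigcup_iS_iW_i')$. We call $\Phi$ a \emph{$K$-transplant}, with interior $B^\circ=L_p(\bigcup_iS_i^\circ W_i)$. An element $t^{-1}ks$ of $\tau_i$ acts trivially on both $L_p(W_i)$ and $L_p(W_i')$. Consequently,
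\begin{equation}\label{equivariance}
kf\in B\quad\text{and}\quad\Phi(kf)=k\Phi(f)\qquad\text{for all }f\in B^\circ,\ k\in K.
\end{equation}
No relation between the Radon--Nikodym cocycles of $X$ and $Y$ is needed for this.

\section{Classification of hyperfinite $G$-$L_p$ lattices}\label{sec:class}

In this section the group is arbitrary. Until Theorem~\ref{types}, $E=L_p(X)$ and $F=L_p(Y)$ are separable hyperfinite $G$-$L_p$ lattices with the same spectrum. We fix a non-principal ultrafilter $\U$ on $\mathbb N$.

The ultrapowers $E^\U$ and $F^\U$ need not be hyperfinite, so we will not look for towers inside them. We compare them through \emph{band isomorphisms}, by which we mean embeddings of an invariant principal band of $E^\U$ \emph{onto} an invariant principal band of $F^\U$.

\begin{lemma}\label{limit}
Let $\Phi_n\colon B_n\to B_n'$ be $K_n$-transplants from $X$ to $Y$. Suppose that $e=(e_n)_\U$ generates an invariant band of $E^\U$, and that the distance from $e_n$ to $B_n^\circ$ tends to $0$. Then $\Phi=(\Phi_n)_\U$ restricts to a band isomorphism on $\band e$.
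\end{lemma}
\begin{proof}
An ultraproduct of band projections is a band projection. So $\Phi$ is a lattice isomorphism between the bands $\prod_\U B_n$ and $\prod_\U B_n'$, and it maps $\band e$ onto $\band{\Phi e}$. The band $\prod_\U B_n^\circ$ contains $e$, and hence $\band e$. By \eqref{equivariance}, $\Phi$ is equivariant on $\band e$, which also shows that $\band{\Phi e}$ is invariant.
\end{proof}

\begin{lemma}\label{fresh}
Let $b\in F^\U$. Every invariant principal band of $E^\U$ is the domain of a band isomorphism whose range is disjoint from $b$.
\end{lemma}
\begin{proof}
Let $(e_n)_\U$ generate the band and let $b=(b_n)_\U$. Apply Lemma~\ref{castle} to $e_n$, $K_n$ and $1/n$. By Lemma~\ref{copy}, copy the resulting castle to a subset of $Y$ on which $b_n$ has norm less than $1/n$. Lemma~\ref{limit} applies to any choice of transplants between these castles.
\end{proof}

\begin{lemma}\label{over}
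Every embedding $\iota\colon E\to F$ that commutes with all the $P_g$ extends to a band isomorphism.
\end{lemma}
\begin{proof}
Take $X$ to be a probability space and write $\iota f=f\circ\pi$ as in Fact~\ref{rep}. The identities $\iota P_g1=P_g\iota1$ say that $G_y=G_{\pi(y)}$ on $Y_0$. So if $(S_i,W_i)_i$ is a castle in $X$, then $(S_i,\pi^{-1}W_i)_i$ is a castle in $Y$ with the same patterns.

Given a finite partition of $W_i$, choose a measure-preserving isomorphism $\pi^{-1}C\to C$ for each non-null cell $C$. This is possible since both sets are atomless and have the same measure. The resulting $\phi_i\colon L_p(W_i)\to L_p(\pi^{-1}W_i)$ agrees with $\iota$ on the functions that are constant on the cells. Since $\iota$ is equivariant, fine enough partitions give a transplant as close to $\iota$ as we wish on any finite subset of its domain.

Let $(f_j)$ be dense in $E$. Apply Lemma~\ref{castle} to $1+|f_1|+\dots+|f_n|$, $K_n$ and $1/n$. Choose the transplant $\Phi_n$ within $1/n$ of $\iota$ on the projections of $f_1,\dots,f_n$ to its domain. Then $(\Phi_n)_\U$ extends $\iota$. The band $\band1$ of $E^\U$ contains $E$ and is therefore invariant, so Lemma~\ref{limit} finishes the proof.
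\end{proof}

\begin{propos}\label{elementary}
We have $E\equiv F$, and every embedding $E\to F$ that commutes with all the $P_g$ is elementary.
\end{propos}
\begin{proof}
We check that the band isomorphisms form a back-and-forth system between $E^\U$ and $F^\U$. Let $\Psi\colon\band e\to\band{e'}$ be one of them, and let $f\in E^\U$. Let $f'$ be the component of $f$ disjoint from $e$, enumerate $G$ as $(g_j)$, and put $d=\sum_j2^{-j}g_j|f'|$. The band $\band d$ is invariant, contains $f'$, and is disjoint from $e$. By Lemma~\ref{fresh} it is the domain of a band isomorphism $\Phi$ with range disjoint from $e'$. Then $\Psi\oplus\Phi$ is a band isomorphism that extends $\Psi$ and is defined at $f$. The other direction is symmetric.

By induction on formulas, band isomorphisms preserve the values of all formulas. Apply this to the map $\{0\}\to\{0\}$ and to the map given by Lemma~\ref{over}.
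\end{proof}

A sublattice closed under $G$ and the $P_g$ may have no towers of its own: think of the constants in a free measure-preserving action. We deal with such sublattices by amalgamation.

\begin{lemma}\label{amalgam}
Let $A$ be a common closed $\LP$-substructure of $E$ and $F$. There are a separable $G$-$L_p$ lattice $D$ and elementary embeddings of $E$ and $F$ in $D$ that agree on $A$. Moreover, in $D$ the conditional expectations onto $F$ and onto $A$ agree on $E$.
\end{lemma}
\begin{proof}
Change notation and write $E=L_p(Y)$, $F=L_p(Z)$. If $A=0$, take $D=L_p(Y\sqcup Z)$ and apply Proposition~\ref{elementary}. Otherwise write $A=L_p(X,\mu)$. Fact~\ref{rep} gives factor maps $Y_0\to X$ and $Z_0\to X$ with equivariant fibre measures $\nu_x$ and $\nu'_x$. Equip $Y_0\times_XZ_0$ with the diagonal action and the measure $\int\nu_x\otimes\nu_x'\,d\mu(x)$. Its cocycle $\omega$ is the pullback of that of $X$. So $E$ and $F$ embed over $A$ in
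\[
D=L_p\bigl((Y_0\times_XZ_0)\sqcup(Y\setminus Y_0)\sqcup(Z\setminus Z_0)\bigr).
\]
The statement about conditional expectations holds because the two coordinates are independent over $X$.

The element $P_g\chi_X$ of $A$ is the same whether computed in $E$ or in $F$. Hence $G_y=G_z=G_{(y,z)}$ for almost all $(y,z)$. It follows that both embeddings commute with the $P_g$ and that $\Sigma(D)=\Sigma(E)$. It also follows that the projection to $Y_0$ is injective on orbits, so that an exhaustion by finite subrelations lifts from $Y_0$. Thus $D$ is hyperfinite, and Proposition~\ref{elementary} applies.
\end{proof}

\begin{theo}[classification]\label{types}
Two hyperfinite $G$-$L_p$ lattices $E$ and $F$ are elementarily equivalent if and only if $\Sigma(E)=\Sigma(F)$. In that case, finite tuples in $E$ and $F$ with the same quantifier-free $\LP$-type have the same type.
\end{theo}
\begin{proof}
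Passing to elementary substructures, we may assume that $E$ and $F$ are separable. The spectrum depends only on the theory, so the first assertion follows from Proposition~\ref{elementary}. For the second, identify the closed $\LP$-substructures generated by the two tuples and use Lemma~\ref{amalgam}.
\end{proof}

We write $T_\Sigma$ for the theory of the hyperfinite lattices with spectrum $\Sigma$. Thus $T_\Sigma=\Th(E_\Sigma)$ for any choice of dense sequence in \eqref{model}, and $T_{\Sigma_0}=\Th(R)$.

\section{Exactness and the model companion}\label{sec:exact}

Theorem~\ref{types} speaks only of types realised in hyperfinite models. In this section we find out when all models are hyperfinite, and show that otherwise quantifier elimination fails. Throughout, $\Sigma$ is a non-empty closed invariant subset of $\Sub(G)$.

\subsection{Exact sets of subgroups}
We need the following result, which is due mainly to Sako and to Elek \cite{Ele21a}. A self-contained proof is in \cite[Theorem~1]{ET}.

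\begin{fact}\label{propA}
For a family of countable graphs of uniformly bounded degree, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is $r$ such that, in each graph, one can assign to every vertex $x$ a probability measure $m_x$ on the $r$-ball around $x$, with $\norm{m_x-m_y}_1\le\varepsilon$ for adjacent $x,y$.
\item[(b)] For every $\varepsilon>0$ there is $N$ such that, for each graph and each finitely supported probability measure on its vertices, one can remove a set of measure at most $\varepsilon$ so as to leave components of size at most $N$.
\item[(c)] For every $\varepsilon>0$ there is $N$ such that, in each graph, every finite non-empty set $V$ of vertices contains a non-empty set $A$, with $|A|\le N$, that has at most $\varepsilon|A|$ neighbours in $V\setminus A$.
\end{enumerate}
\end{fact}

The reference treats one graph, not necessarily connected; apply it to the disjoint unions of countable subfamilies. Condition (a) is what we mean by having \emph{property A uniformly}.

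\begin{defin}
The set $\Sigma$ is \emph{exact} if, for every $K$, the $K$-graphs of the sets $G/H$, $H\in\Sigma$, satisfy the conditions of Fact~\ref{propA}.
\end{defin}

\begin{lemma}\label{exact}
The group $G$ is exact if and only if $\Sigma_0$ is exact, if and only if $\Am(G)$ is exact.
\end{lemma}
\begin{proof}
A countable group is exact if and only if the Cayley graphs of its finitely generated subgroups have property A (see \cite{Oza} and \cite[Chapter~5]{BO}). The $K$-graph of $G$ is a disjoint union of Cayley graphs of $L=\langle K\rangle$, which gives the first equivalence.

It remains to show that $\Am(G)$ is exact when $G$ is. The components of the relevant $K$-graphs have the form $L/H$ with $H\le L$ amenable. In condition (a) for $L$, write $m_x$ as the image of a probability measure $\lambda_x$ on $K^r$ under $g\mapsto gx$. Then $\norm{\lambda_{kx}k-\lambda_x}_1\le\varepsilon$ for $k\in K$, where $\lambda k$ denotes the right translate. Average $h\mapsto\lambda_{xh}$ against a left-invariant mean on $H$. The result depends only on $xH$ and satisfies the same inequality. Its images under $g\mapsto gxH$ witness (a) for $L/H$, with the same $r$.
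\end{proof}

Let $\varepsilon_\Sigma(K,N)$ be the least $\varepsilon$ such that every finitely supported probability measure on every $G/H$, $H\in\Sigma$, gives mass at least $1-\varepsilon$ to some $(K,N)$-bounded set. It is non-increasing in $N$ and non-decreasing in $\Sigma$. By (b), $\Sigma$ is exact if and only if $\inf_N\varepsilon_\Sigma(K,N)=0$ for all $K$.

\begin{lemma}\label{value}
In $T_\Sigma$ we have $\sup_f\rho_{K,N}(f)^p=\varepsilon_\Sigma(K,N)$.
\end{lemma}
\begin{proof}
We compute in $E_\Sigma$ using Lemma~\ref{rho}. Let $\lambda$ be a finitely supported probability measure on $G/H$, where $H\in\Sigma$. We may assume that $H$ is one of the $H_i$. Every slice of a bounded subset of $G/H\times[0,1]$ is bounded, so the functions $f(x,t)=\lambda(x)^{1/p}$ give the inequality $\ge$.

Suppose now that $f$ has finite support in the first variable and is a step function in the second. Choosing a bounded set for each $i$ and each step gives $\rho_{K,N}(f)^p\le\varepsilon_\Sigma(K,N)\norm f^p$. Such $f$ are dense.
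\end{proof}

\begin{propos}\label{axioms}
If $\Sigma$ is exact, then the hyperfinite $G$-$L_p$ lattices with spectrum contained in $\Sigma$ are axiomatised by $T_G$ together with
\[
\sup_f\norm{P_Of}=0\qquad\text{and}\qquad\sup_f\rho_{K,N}(f)^p\le\varepsilon_\Sigma(K,N),
\]
for all clopen $O$ disjoint from $\Sigma$ and all $K$ and $N$. If $\Sigma$ is not exact, then $T_\Sigma$ has a model that is not hyperfinite.
\end{propos}
\begin{proof}
The lattices in question satisfy the axioms by Lemma~\ref{value}. When $\Sigma$ is exact, the converse follows from Lemma~\ref{rho}. When it is not, there are $K$, $c>0$ and elements $f_n$ of the unit ball of $E_\Sigma$ with $\rho_{K,n}(f_n)\ge c$. Then $f=(f_n)_\U$ satisfies $\rho_{K,N}(f)\ge c$ for all $N$, so $E_\Sigma^\U$ is not hyperfinite.
\end{proof}

\subsection{Quantifier elimination and stability}
We recall from \cite[Section~4]{BBH} that the theory of atomless $L_p$ lattices is stable and that its types are stationary. Closed sublattices $E,F\supseteq A$ are independent over $A$ exactly when the conditional expectations onto $F$ and onto $A$ agree on $E$. Let $\Omega$ be the countable set of operators $P_Og$, with $O$ clopen and $g\in G$.

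\begin{theo}\label{stable}
If $\Sigma$ is exact, then $T_\Sigma$ eliminates quantifiers in $\LP$ and is stable. Sets $A$ and $B$ are forking-independent over $C$ if and only if $\Omega A$ and $\Omega B$ are independent over $\Omega C$ in the underlying $L_p$ lattice.
\end{theo}
\begin{proof}
All models are hyperfinite by Proposition~\ref{axioms}. So by Theorem~\ref{types} every type is determined by its quantifier-free $\LP$-part, and this is quantifier elimination.

The elements of $\Omega$ are linear lattice homomorphisms, and $\Omega$ is closed under composition. Hence every $\LP$-term is a lattice term in the $\Omega$-images of its variables. It follows that the type of $a$ over $C$ is determined by the lattice type of the countable tuple $\Omega a$ over $\Omega C$. If $\kappa=\kappa^{\aleph_0}$ is infinite and $|C|\le\kappa$, there are at most $\kappa$ such types. So $T_\Sigma$ is stable.

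Call the relation in the statement $\Omega$-independence. It inherits invariance, symmetry, transitivity, finite character and local character from the lattice. By the previous paragraph, it inherits stationarity too. By \cite[Theorem~14.14]{BBHU}, only extension remains to be checked.

If $A,B,C$ are countable, put them in a separable model, and amalgamate two copies of it over the closed $\LP$-substructure generated by $C$, as in Lemma~\ref{amalgam}. One copy of $A$ is then $\Omega$-independent from the other copy of $B$. Stationarity and finite character extend this to arbitrary $B$. For arbitrary $C$, choose a countable $C_0\subseteq C$ over which $A$ is $\Omega$-independent from $C$. The $\Omega$-independent extension to $B\cup C$ of the type of $A$ over $C_0$ is as required, by stationarity and transitivity. Stationarity and finite character again extend the result to arbitrary $A$.
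\end{proof}

\subsection{Failure of quantifier elimination}
When $\Sigma$ is not exact, we build an overdetermined linear system all of whose small subsystems have full rank. A solvable right-hand side is then locally indistinguishable from a random one. This use of linear systems is familiar from property testing \cite{BOT}. The construction below is a version for finite sets of the one in \cite{Bar}.

\begin{lemma}\label{gadget}
Suppose that $\Sigma$ is not exact. There are a set $K$, a finite field $\FF$ with at least $16$ elements, an integer $m\ge1$ and linear maps $\Lambda_k\colon\FF^m\to\FF^{2m}$, $k\in K$, with the following property. For every $n$ there are $H\in\Sigma$ and a finite non-empty $V\subseteq G/H$ such that, for the map
\[
\Lambda\colon(\FF^m)^V\to(\FF^{2m})^V,\qquad(\Lambda y)(u)=\sum_{k\in K,\ ku\in V}\Lambda_k\,y(ku),
\]
the restriction $y\mapsto(\Lambda y)|_A$ is onto $(\FF^{2m})^A$ whenever $A\subseteq V$ and $|A|\le n$.
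\end{lemma}
\begin{proof}
Since (c) fails, there are a set $K'$ and $\eta>0$ such that, for each $N$, some finite non-empty $V\subseteq G/H$ with $H\in\Sigma$ satisfies $|K'A\cap V|\ge(1+\eta)|A|$ for all $A\subseteq V$ of size at most $N$. Put $K=(K')^r$ and $\ell=\lceil r\log_2|K'|\rceil$, with $r$ so large that $(1+\eta)^r\ge12(\ell+1)$. Then $|K|\le2^\ell$. Given $n$, take $N=n|K'|^r$ and iterate $r$ times to get
\begin{equation}\label{expansion}
|KA\cap V|\ge12(\ell+1)|A|\qquad(A\subseteq V,\ |A|\le n).
\end{equation}

Let $J$ be the set of pairs $(i,\sigma)$ with $0\le i\le\ell$ and $\sigma\colon K\to\{0,1\}^\ell$. Put $Q=2^{\ell|K|}$ and $m=|J|=(\ell+1)Q$. For $k\in K$, let $J_k$ consist of those $(i,\sigma)$ for which the first $i$ digits of $\sigma(k)$ are zero. For $k\in I\subseteq K$ let
\[
J_{k,I}=J_k\setminus\bigcup_{k'\in I\setminus\{k\}}J_{k'} .
\]
Write $d=|I|$ and choose $i\le\ell$ with $d\le2^i<2d$. Counting only the pairs with this $i$, and reading $0^0$ as $1$, we get
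\begin{equation}\label{private}
|J_{k,I}|\ge Q\,2^{-i}(1-2^{-i})^{d-1}\ge\frac{Q}{2d}\Bigl(1-\frac1d\Bigr)^{d-1}\ge\frac Q{6d}.
\end{equation}
Let $\FF$ have at least $\max(16,m|K|)$ elements. The columns of a Vandermonde matrix give vectors $v_{k,j}\in\FF^{2m}$, for $(k,j)\in K\times J$, any $2m$ of which form a basis. Identify $\FF^m$ with $\FF^J$ and define $\Lambda_k\alpha=\sum_{j\in J_k}\alpha_jv_{k,j}$. These data do not depend on $n$.

We prove surjectivity by induction on $|A|$, the empty case being trivial. For $w\in KA\cap V$, let $I_w=\{k\in K:k^{-1}w\in A\}$. Then
\[
\sum_{u\in A}\ \sum_{k\in K,\ ku\in V}\frac1{|I_{ku}|}=|KA\cap V| .
\]
By \eqref{expansion}, the inner sum is at least $12(\ell+1)$ for some $u\in A$. By \eqref{private}, there are then at least $2m$ pairs $(k,j)$ with $ku\in V$ and $j\in J_{k,I_{ku}}$.

For such a pair, let $y$ be the $j$-th basis vector at $ku$ and zero elsewhere. The only $k'\in I_{ku}$ with $j\in J_{k'}$ is $k$. So $(\Lambda y)|_A$ is $v_{k,j}$ at $u$ and zero on $A\setminus\{u\}$. The image therefore contains every function supported at $u$. By induction it projects onto $(\FF^{2m})^{A\setminus\{u\}}$, so it is everything.
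\end{proof}

\begin{theo}\label{noqe}
If $\Sigma$ is not exact, then $T_\Sigma$ does not eliminate quantifiers in $\LP$.
\end{theo}
\begin{proof}
Let $V_n$ be the set given by Lemma~\ref{gadget} for $n$. Include the corresponding subgroups in the dense sequence that defines $E_\Sigma$. A measurable function $z$ from $V_n\times[0,1]$ to a finite set is encoded by the following tuple in $E_\Sigma$, indexed by that set:
\[
[z]=\bigl(|V_n|^{-1/p}\chi_{\{z=\gamma\}}\bigr)_\gamma .
\]
Its entries are positive and pairwise disjoint, and their sum is a unit vector $e_n$ that does not depend on $z$.

View $[0,1]$ as a probability space. Choose $y_n$ and $z_n$ so that $y_n(\cdot,t)$ is uniformly distributed in $(\FF^m)^{V_n}$ and $z_n(\cdot,t)$ is uniformly distributed in $(\FF^{2m})^{V_n}$. Applying $\Lambda$ for each $t$, define tuples in $E_\Sigma^\U$ by
\[
a=([\Lambda y_n])_\U,\qquad a'=([z_n])_\U,\qquad c=([y_n])_\U .
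\]

We first show that $a$ and $a'$ have the same quantifier-free $\LP$-type. The action in \eqref{model} preserves the measure. So for each $\LP$-term $\theta$ there is a finite $L\subseteq G$ such that the value of $\theta([z])$ at $(x,t)$ depends only on $n$, on $x$, and on the restriction of $z(\cdot,t)$ to $Lx\cap V_n$. If $n\ge|L|$, this restriction is uniformly distributed both for $z=z_n$ and, by Lemma~\ref{gadget}, for $z=\Lambda y_n$. Integrating over $t$ and summing over $x$ gives $\norm{\theta([\Lambda y_n])}=\norm{\theta([z_n])}$.

Next we write a formula that counts violated equations. For variables $\xi=(\xi_\gamma)_{\gamma\in\FF^{2m}}$ and $\zeta=(\zeta_\alpha)_{\alpha\in\FF^m}$, put
\[
\zeta_{k,\alpha}=k^{-1}\zeta_\alpha\quad(\alpha\ne0),\qquad
\zeta_{k,0}=\Bigl(\sum_\gamma\xi_\gamma-\sum_{\alpha\ne0}k^{-1}\zeta_\alpha\Bigr)^+ .
\]
Define
\[
\psi(\xi,\zeta)=\Bigl\lVert\,\bigvee\Bigl(\xi_\gamma\wedge\bigwedge_{k\in K}\zeta_{k,\alpha_k}\Bigr)\Bigr\rVert^p,
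\]
where the supremum is over all $\gamma$ and $(\alpha_k)_k$ with $\gamma\ne\sum_k\Lambda_k\alpha_k$. Then $\psi([z],[y])$ is the normalised measure of the subset of $V_n\times[0,1]$ on which $z\ne\Lambda y$. In particular $\psi(a,c)=0$.

We claim that
\begin{equation}\label{far}
\psi([z_n],[y])\ge\tfrac18\qquad\text{for every measurable }y\colon V_n\times[0,1]\to\FF^m .
\end{equation}
Write $v=|V_n|$ and $q=|\FF|$. The image of $\Lambda$ has at most $q^{mv}$ elements. The probability that $z_n(\cdot,t)$ agrees with one of them in at least $3v/4$ places is therefore at most
\[
q^{mv}\cdot2^v\cdot q^{-3mv/2}=(2q^{-m/2})^v\le\tfrac12 .
\]
This proves \eqref{far}.

Suppose now that $T_\Sigma$ eliminates quantifiers. Then $a$ and $a'$ have the same type. By $\aleph_1$-saturation there is $c'$ in $E_\Sigma^\U$ such that $(a',c')$ has the type of $(a,c)$. The entries of $c'$ are positive and pairwise disjoint, with sum $(e_n)_\U$. Choose positive representatives $c'_{n,\alpha}$. At each point of $V_n\times[0,1]$, let $y_n'$ be the first $\alpha$ for which $c'_{n,\alpha}$ is largest. Pointwise,
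\[
\bigl|c'_{n,\alpha}-[y_n']_\alpha\bigr|\le\Bigl|e_n-\sum_\delta c'_{n,\delta}\Bigr|+\sum_{\delta\ne\delta'}c'_{n,\delta}\wedge c'_{n,\delta'} ,
\]
and the right-hand side tends to $0$ in norm along $\U$. So $c'=([y_n'])_\U$, and \eqref{far} gives $\psi(a',c')\ge1/8$. This contradicts $\psi(a,c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} and Corollary~\ref{completions}]
The classification is Theorem~\ref{types} together with \eqref{model}. Condition (1) says that $\Sigma$ is exact. It is equivalent to (2) by Proposition~\ref{axioms}, and to (3) by Theorems~\ref{stable} and~\ref{noqe}. Stability is part of Theorem~\ref{stable}. If $G$ is amenable, then all its actions are amenable, hence hyperfinite, and every $\Sigma$ is exact by Lemma~\ref{exact}.
\end{proof}

\subsection{The theory of amenable actions}
The next lemma holds for every countable group. It shows that $\Th(R)$ is the only candidate for a model companion.

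\begin{lemma}\label{candidate}
The theories $\tam$ and $\Th(R)$ have the same universal consequences, and $R$ is existentially closed in every model of $\tam$ containing it.
\end{lemma}
\begin{proof}
The lattice $R$ is amenable. Conversely, a separable amenable $L_p(X)$ embeds in $L_p(X\times[0,1]^G)$, where the second factor is the Bernoulli shift. This lattice is free and amenable, so it is elementarily equivalent to $R$ by Theorem~\ref{types}. The first assertion follows.

For the second, let $R\subseteq M\models\tam$. We may assume that $M=L_p(Y)$ is separable. Let $W\subseteq Y$ be the support of the element $\chi_{\{1\}\times[0,1]}$ of $R$. The translates of $W$ are pairwise disjoint. So the band $M_0=L_p(GW)$, which contains $R$, is isomorphic to $R$, and $R\preceq M_0$ by Proposition~\ref{elementary}.

By the first assertion, the complementary band $M_1$ embeds in $R^\U$. Being separable, its image lies in an invariant principal band. By Lemma~\ref{fresh}, $M_1$ then embeds in $M_0^\U$ disjointly from a weak unit of $M_0$. Thus $M=M_0\oplus M_1$ embeds over $R$ in the elementary extension $M_0^\U$ of $R$.
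\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is exact, so that $\Am(G)$ is exact by Lemma~\ref{exact}. By \eqref{amenable} and Proposition~\ref{axioms}, the amenable lattices form an elementary class. Each of them has a stable theory by Theorem~\ref{stable}. The models of $\tam\cup\tfree$ are the free amenable lattices, so this theory axiomatises $\Th(R)=T_{\Sigma_0}$ by Theorem~\ref{types}. In its models each $P_g$ is $0$ or the identity, so Theorem~\ref{stable} gives quantifier elimination in $\LG$. By Lemma~\ref{candidate} it is the model companion of $\tam$. This proves (2), (3) and the final assertion.

If (2) holds, then every model of $\Th(R)$ is hyperfinite. So $G$ is exact by Proposition~\ref{axioms} and Lemma~\ref{exact}.

Finally, let $T^*$ be a model companion of $\tam$ with quantifier elimination. Embed $R$ in a model of $T^*$, and that in a model of $\tam$. By Lemma~\ref{candidate}, $R$ is existentially closed in the model of $T^*$. A model complete theory has $\forall\exists$ axioms, so $R\models T^*$. Hence $\Th(R)$ eliminates quantifiers, and $G$ is exact by Theorem~\ref{noqe} and Lemma~\ref{exact}.
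\end{proof}

\begin{obs}
For non-amenable $G$ the freeness axioms alone never suffice. By Reiter's criterion, $R$ has no almost invariant unit vectors, whereas $L_p([0,1]^G)$ has an invariant one. These two models of $\tfree$ are thus not elementarily equivalent, yet both embed in their direct sum, which is free. So $\tfree$ is complete, or model complete, only when $G$ is amenable.
\end{obs}

We have not addressed the question in \cite{Sci24} of whether the theory $T_G$ of \emph{all} actions of a non-amenable group has a model companion. For amenable actions of a non-exact group, our argument rules out quantifier elimination, but it leaves the following undecided.

\begin{question}
Is there a non-exact group for which $\Th(R)$ is model complete? Is there one for which it is stable?
\end{question}

\begin{thebibliography}{BBHU08}
\footnotesize

\bibitem[AEG94]{AEG} S.~Adams, G.~A.~Elliott and T.~Giordano, \emph{Amenable actions of groups}, Trans. Amer. Math. Soc. 344 (1994).

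\bibitem[Bar19]{Bar} L.~Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem}, with an appendix by D.~Kielak, J. Eur. Math. Soc. 21 (2019).

\bibitem[BBH11]{BBH} I.~Ben~Yaacov, A.~Berenstein and C.~W.~Henson, \emph{Model-theoretic independence in the Banach lattices $L_p(\mu)$}, Israel J. Math. 183 (2011).

\bibitem[BBHU08]{BBHU} I.~Ben~Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov, \emph{Model theory for metric structures}, London Math. Soc. Lecture Note Ser. 350, 2008.

\bibitem[BHI22]{BHI} A.~Berenstein, C.~W.~Henson and T.~Ibarluc\'ia, \emph{Existentially closed measure-preserving actions of free groups}, arXiv:2203.10178.

\bibitem[BB25]{BB} E.~Bevilacqua and L.~Bowen, \emph{Metric criteria for fixed price of countable groups}, arXiv:2510.05459.

\bibitem[BOT02]{BOT} A.~Bogdanov, K.~Obata and L.~Trevisan, \emph{A lower bound for testing 3-colorability in bounded-degree graphs}, Proc. 43rd FOCS, 2002.

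\bibitem[BO08]{BO} N.~P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[CFW81]{CFW} A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[Ele12]{Ele12} G.~Elek, \emph{Finite graphs and amenability}, J. Funct. Anal. 263 (2012).

\bibitem[Ele21a]{Ele21a} G.~Elek, \emph{Uniform local amenability implies Property A}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem[Ele21b]{Ele21b} G.~Elek, \emph{Uniform hyperfiniteness}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[ET23]{ET} G.~Elek and \'A.~Tim\'ar, \emph{Strong almost finiteness}, arXiv:2308.14554.

\bibitem[Gir19]{Gir} A.~Giraud, \emph{Hyperfinite measure-preserving actions of countable groups and their model theory}, arXiv:1910.07985.

\bibitem[GST25]{GST} I.~Goldbring, B.~Seward and R.~Tucker-Drob, \emph{Existentially closed measure-preserving actions of approximately treeable groups}, arXiv:2507.03195.

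\bibitem[Oza00]{Oza} N.~Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris 330 (2000).

\bibitem[Sci23]{Sci23} A.~M.~Scielzo, \emph{Banach $L^p$ lattices with an automorphism}, arXiv:2304.09798.

\bibitem[Sci24]{Sci24} A.~M.~Scielzo, \emph{Amenable group actions on $L_p$ lattices}, arXiv:2402.10112.

\end{thebibliography}

\end{document}
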